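# At most two poles per loop: sharp pole orders for Feynman integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a dimensionally regularized $\ell$-loop Feynman integral with real Minkowski momenta has poles of order at most $2\ell$. The masses and momenta may be on shell, exceptional or at a threshold, and no planarity or positivity is assumed. In signature $(r_+,r_-)$ the optimal bound is $(1+\min(r_+,r_-))\ell$. We also bound the logarithms in every semialgebraic kinematic limit. For Euclidean integrals with generic masses we find the exact pole order in all but finitely many dimensions. This sharpens and corrects the description of the poles in the main theorem of [N].

## 1. Introduction

### 1.1 Setting

Let $G$ be a connected graph with edge set $E$, $n$ edges and $\ell\ge1$ loops. We assume that $G$ has no bridges, since a bridge only contributes a constant propagator. The squared masses $m_e^2$ are arbitrary real numbers. The external momenta lie in a real quadratic space of signature $(r_+,r_-)$. Put
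$$r=\min(r_+,r_-).$$
Thus $r=0$ in Euclidean space and $r=1$ in Minkowski space of any dimension.

Edge $e$ carries momentum $q_e(k)=q_e(0)+\sum_j b_{ej}k_j$, where the columns of $b$ form a basis of the integral cycles. For $t\in\mathbb R_{>0}^n$ put $|t|=\sum t_e$ and $L(t)=\sum t_eb_eb_e^{\mathsf T}$. The Symanzik polynomials $U,F$ are given by
$$U=\det L=\sum_{T\text{ spanning tree}}\ \prod_{e\notin T}t_e,\qquad
\phi:=\frac FU=\text{critical value in $k$ of }\sum_e t_e\big(q_e(k)^2+m_e^2\big).$$

Let $N(t)$ be a real homogeneous polynomial of degree $\nu-n$. Let $\Delta$ be the simplex $|t|=1$, with measure $\Omega=\delta(1-|t|)\,dt$. Write $x_\pm=\max(\pm x,0)$. For $s=(d,\omega)$ with negative real parts, define
$$Z_\pm(s)=\Gamma(\omega)\int_\Delta N\,U^{-d}\phi_\pm^{-\omega}\,\Omega,\qquad
Z=Z_++e^{i\pi\omega}Z_-=\Gamma(\omega)\int_\Delta N\,U^{-d}(\phi-i0)^{-\omega}\,\Omega .$$
By resolution of singularities [At], these functions continue meromorphically to $\mathbb C^2$, and the integrals have open convex domains of absolute convergence.

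Call the integral *regularizable* if the line $\mathcal L=\{\omega=\nu-\ell d\}$ is not contained in the polar set of $Z$. In that case
$$I(d)=Z(d,\nu-\ell d)$$
is the usual Feynman parameter integral in dimension $D=2d$. The choice $N=\prod t_e^{a_e-1}/(a_e-1)!$ gives propagator powers $a_e$.

The *massive Euclidean case* means $r_-=0$, all $m_e^2>0$, and $N=1$. Then $I(d)$ is the continuation of $\int_{\mathbb R^n_{>0}}e^{-F/U}U^{-d}dt$.

### 1.2 Previous results

Theorem 1.1 of Nasrollahpoursamami [N] treats the massive Euclidean case. It bounds the pole order by $n$. It also asserts that $d_0$ is a pole if and only if
$$d_0\ell_\gamma-|\gamma|\in\mathbb Z_{\ge0}\quad\text{for some 2-connected subgraph }\gamma,\tag{1}$$
where $\ell_\gamma$ is the loop number of $\gamma$. Its remaining assertion concerns periods, for which see also [BW]. We do not revisit that part.

For general kinematics, resolution of singularities again gives the bound $n$. The following better results and expectations are known.

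* For ultraviolet poles the bound $\ell$ is classical; see [BM]. Off-shell large-momentum and large-mass expansions have at most $\ell$ logarithms [Sm].
* When $F$ has no cancellations, Newton polytopes control the poles graph by graph [KU, Sch, AHM]. They give the leading poles of fishnet graphs at all loop orders [AHM]. They miss the pinch singularities that occur in massless $2\to2$ scattering from three loops on [GHJM].
* The bound $2\ell$ is a standard expectation. Bogner and Weinzierl state it without proof [BW, §1 and eq. (32)]. It agrees with explicit computations, recently for ladder boxes through eight loops [CKKMS]. I know of no earlier general proof.

### 1.3 New results

For a meromorphic germ $f=g/h$, put $\operatorname{ord}f=\operatorname{mult}h-\operatorname{mult}g$, where $\operatorname{mult}$ is the order of vanishing at the point. In one variable this is the pole order.

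**Theorem 1.** *The functions $Z_+$, $Z_-$ and $Z$ have order at most $(r+1)\ell$ at every point of $\mathbb C^2$. If the integral is regularizable, every pole of $I$ has order at most $(r+1)\ell$. In particular, the order is at most $2\ell$ for all real Minkowski kinematics.*

The first assertion also covers integrals that need a second regulator. Since $F$ depends on the momenta only through their Gram matrix, one may compute $r$ from the inertia of that matrix. With at most four external legs it has rank at most three, so the bound $2\ell$ then holds for all real values of the invariants.

**Theorem 2.** *For every $r\ge0$ and $\ell\ge1$, the bound $(r+1)\ell$ is attained at $D=4$. In particular, there is a massless one-loop hexagon with a triple pole at $D=4$ for which $F$ has nonnegative coefficients.*

So the bound $2\ell$ can fail if one only asks that the invariants have Euclidean signs, as in [BW]. This does not affect their theorem on periods.

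**Theorem 3.** *Let the momenta, in a fixed quadratic space, and the squared masses be semialgebraic functions of $\lambda>0$. Assume the integral is regularizable for all small $\lambda$. Fix $d_0\in\mathbb R$ and write $I(d_0-\epsilon)=\sum_jc_j(\lambda)\epsilon^j$. Then, as $\lambda\downarrow0$,*
$$c_j(\lambda)\sim\sum_a\ \sum_{i=0}^{(r+1)\ell+j}c_{j,a,i}\,\lambda^a\log^i\lambda ,$$
*where $a$ runs through a real sequence tending to $+\infty$.*

Thus a finite Minkowski integral has at most two logarithms per loop in the Sudakov, Regge and threshold limits, at every power of $\lambda$.

Call a nonempty edge set *2-connected* if any two distinct edges lie on a common cycle within it. Single edges and single self-loops are included. Let $\mu_q(G)$ be the largest $k$ for which there is a chain
$$\emptyset=\gamma_0\subset\gamma_1\subset\dots\subset\gamma_k\subseteq E\tag{2}$$
such that each quotient $\gamma_i/\gamma_{i-1}$ is 2-connected and its loop number is a positive multiple of $q$.

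**Theorem 4.** *In the massive Euclidean case all poles of $I$ are positive rationals. Let $d_0>0$ have reduced denominator $q$.*

*(a) The pole order at $d_0$ is at most $\mu_q(G)$.*

*(b) If $d_0\ge n$, then for any fixed momenta the pole order equals $\mu_q(G)$ for all masses outside a proper real-analytic subset. Here order $0$ means no pole.*

*(c) There is a graph with ten edges that satisfies (1) at $d_0=5/2$ but has no pole there, for any positive masses and Euclidean momenta.*

So criterion (1) is false as stated. For generic masses it holds with finitely many exceptions, because for $d_0\ge n$ it is equivalent to $\mu_q\ge1$.

**Method.** We fix the $\ell$ parameters outside a minimal spanning tree and the $r\ell$ loop energies. What remains is an integral over a convex set. We show that this integral produces no logarithms, however the set degenerates. Hence only the $(r+1)\ell$ fixed variables can produce poles.

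We use the standard facts on semialgebraic sets in [BCR], including semialgebraic choice and generic analyticity.

## 2. Integrals without logarithms

Below, "analytic" means real analytic, and also holomorphic in $s\in\mathbb C^2$.

Let $Y$ be semialgebraic. Call $H:Y\times\mathbb C^2\to\mathbb C$ **log-free** if it is a finite sum of terms
$$g(y)\,A(\beta(y),s).$$
Here $g$ is a semialgebraic function, $\beta$ is a bounded semialgebraic map, and $A$ is analytic on $O\times\mathbb C^2$ for some open $O\supset\overline{\beta(Y)}$. We do not require $g$ or $\beta$ to be continuous. So the property can be checked on the pieces of a finite semialgebraic partition of $Y$.

Volumes of semialgebraic families generally contain logarithms [CLR], even for convex sets. For example, $\{x_1x_2>y\}\cap[0,1]^2$ has area $1-y+y\log y$. The next result gives a condition that excludes them.

**Proposition 5.** *Let the following depend semialgebraically on $y\in Y$:*

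* *a polytope $P_y$ in a fixed bounded subset of $\mathbb R^h$, given by a fixed number of affine inequalities;*
* *real polynomials $f_y,u_y$ of bounded degree;*
* *a bounded vector $\beta(y)$.*

*Suppose that $f_y/u_y$ is concave on $P_y$ and that $1\le u_y\le\Lambda$ there, with $\Lambda$ constant. Let $A(x,\beta,s)$ be analytic on $O\times\mathbb C^2$, where $O$ is a neighbourhood of the closure of $\{(x,\beta(y)):y\in Y,\ x\in P_y\}$. Then*
$$H(y,s)=\int_{P_y\cap\{f_y>0\}}A(x,\beta(y),s)\,dx$$
*is log-free.*

*Proof.* We use induction on $h$. The case $h=0$ is immediate. We partition $Y$ freely and discard pieces on which the domain has measure zero. After such a partition, a family of polytopes has constant combinatorial type and a triangulation with semialgebraic vertices. Let $\Sigma=\operatorname{conv}(0,e_1,\dots,e_h)$.

*Step 1: whole polytopes.* If $T_y$ is an affine map from $\Sigma$ into $P_y$, its coefficients are bounded. The integral of $A$ over $T_y\Sigma$ is
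$$|\det T_y|\int_\Sigma A(T_yx,\beta(y),s)\,dx .$$
The last integral is analytic in $(T,\beta)$ near the closure of $\{(T_y,\beta(y))\}$. By triangulation, the integral of $A$ over a semialgebraic family of subpolytopes of $P_y$ is log-free.

*Step 2: normalization.* The closure $K_y$ of $P_y\cap\{f_y>0\}$ is convex. Choose semialgebraically a simplex $T_y\Sigma\subset K_y$ of maximal volume. Then
$$\Sigma\subset T_y^{-1}K_y\subset[-1,1]^h,$$
because replacing $e_i$ by a point with $|x_i|>1$ would increase the volume.

Substitute $x\mapsto T_yx$, adjoin $T_y$ to $\beta(y)$, and replace $P_y$ by $T_y^{-1}P_y\cap[-1,1]^h$. This preserves the hypotheses and changes $H$ by a semialgebraic Jacobian.

Now $f_y\ge0$ on $\Sigma$. Rescale $f_y$ so that $\max_\Sigma f_y=1$, attained at $x^*$. By equivalence of norms, the coefficients of $f_y$ are bounded uniformly in $y$. If $x\in P_y$ and $f_y(x)=0$, concavity gives
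$$\frac{\nabla f_y(x)\cdot(x^*-x)}{u_y(x)}\ge\frac{f_y(x^*)}{u_y(x^*)}\ge\frac1\Lambda .$$
Hence at every zero of $f_y$ in $P_y$,
$$\max_i|\partial_if_y(x)|\ge c:=\frac1{2h\Lambda}.\tag{3}$$

*Step 3: a primitive vanishing on the curved boundary.* Let $S_i$ be the closure of the set of triples $(x,f_y,\beta(y))$ with $x\in P_y$, $f_y(x)=0$ and $|\partial_if_y(x)|\ge c$. It is compact. By the implicit function theorem, near $S_i$ the equation $f(x-\theta e_i)=0$ has a unique small root $\theta(x,f)$. This root is simple, is analytic in $(x,f)$, and vanishes when $f(x)=0$.

On a smaller neighbourhood $O_i$ of $S_i$, define
$$B_i(x,f,\beta,s)=\int_0^{\theta(x,f)}A(x-ze_i,\beta,s)\,dz .$$
This function is analytic on $O_i\times\mathbb C^2$ and vanishes when $f(x)=0$. Since $x_i-\theta$ is locally independent of $x_i$, we have $\partial_iB_i=A$.

*Step 4: reduction to facets.* Cut $[-1,1]^h$ into a fixed grid of cubes. Choose their diameter less than half the distance from $S_i$ to the complement of $O_i$, for every nonempty $S_i$. Let $R_y$ be the intersection of $P_y$ with one cube.

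If $f_y$ has no zero in $R_y$, the contribution of this cube is zero or is covered by Step 1.

Otherwise (3) gives an $i$ such that all triples $(x,f_y,\beta(y))$ with $x\in R_y$ lie in a fixed compact subset of $O_i$. The function $B_i\mathbf 1_{f_y>0}$ is Lipschitz on $R_y$. The divergence theorem gives
$$\int_{R_y\cap\{f_y>0\}}A\,dx=\sum_{Q\text{ facet of }R_y}(n_Q)_i\int_{Q\cap\{f_y>0\}}B_i\,d\mathrm{vol}_{h-1},$$
where $n_Q$ is the outward unit normal. Triangulate each $Q$ and parametrize its simplices affinely by the standard $(h-1)$-simplex. These maps have bounded coefficients and preserve concavity. Adjoin them and $f_y$ to $\beta(y)$. Each term is now a semialgebraic factor times an integral of the same kind in dimension $h-1$. ∎

## 3. Meromorphic continuation

The order of a sum is at most the largest order of its terms. Multiplication by a holomorphic function does not increase the order. We also need the following fact.

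**(R)** *Suppose the polar set of $f$ is a locally finite union of affine hyperplanes. Then restriction to an affine subspace not contained in the polar set does not increase the order.*

Indeed, write $f$ locally in lowest terms. Its denominator is a product of affine forms, none vanishing identically on the subspace. The multiplicity of the denominator is therefore unchanged by restriction, while that of the numerator cannot decrease.

The next lemma adapts the argument of [At].

**Lemma 6.** *Let $Y\subset\mathbb R^M$ be semialgebraic, let $\Phi_1,\Phi_2>0$ be semialgebraic functions on $Y$, and let $H$ be log-free. Suppose that*
$$W(s)=\int_Y\Phi_1^{\,d}\,\Phi_2^{\,\omega}\,H(y,s)\,dy$$
*converges absolutely on a nonempty open set $V\subset\mathbb C^2$. Then $W$ continues meromorphically to $\mathbb C^2$, with poles on a locally finite union of lines and with order at most $M$ everywhere.*

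*Proof.* List the coordinates of $y$, the $\Phi_i$, and all the functions $g$ and components of $\beta$ occurring in $H$. Up to a null set, $Y$ is a finite disjoint union of connected open semialgebraic sets on which all these functions are analytic. Fix one such set. The Zariski closure of the graph of the listed functions is an irreducible real variety of dimension $M$.

Remove a proper subvariety so that the remainder $X$ has these properties:

* $X$ is smooth;
* the form $dy$ and all listed functions that are not identically zero vanish nowhere on $X$;
* the graph meets $X(\mathbb R)$ in a union of connected components.

By Hironaka's theorem [Hi], $X$ has a smooth projective compactification with simple normal crossing boundary. Cover its real points by finitely many coordinate cubes. In each cube the graph is a union of orthants, up to a null set. On each orthant, every nonzero listed function and the Jacobian is a Laurent monomial times a unit analytic on the closed cube.

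The components of $\beta$ are bounded, so their exponents are nonnegative and they extend analytically. On such an orthant the whole integrand therefore has the form
$$\prod_{i=1}^Mw_i^{\alpha_i(s)}\,A(w,s)\,dw,\qquad w\in(0,1)^M,$$
with $A$ analytic on $[0,1]^M\times\mathbb C^2$ and with $\alpha_i$ affine with integer coefficients.

If $A\not\equiv0$, divide out powers of the $w_i$ until $A$ vanishes identically on no face $w_i=0$. Integrability then forces $\operatorname{Re}\alpha_i>-1$ on a dense subset of $V$. Since $\alpha_i$ is affine and $V$ is open, this holds on all of $V$. Note that we have used only the integrability of $H$, not that of its separate terms.

Insert a smooth partition of unity, with cutoffs $\chi\in C_c^\infty((-1,1)^M)$. For every $J\ge1$, integration by parts gives
$$\int w^{\alpha}A\chi\,dw=\Big(\prod_{i=1}^M\prod_{j=1}^J\frac{-1}{\alpha_i(s)+j}\Big)\int \prod_i w_i^{\alpha_i+J}\;\partial_1^J\cdots\partial_M^J(A\chi)\,dw .\tag{4}$$
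No denominator vanishes identically. For large $J$, the last integral is holomorphic on any prescribed bounded set. At a given point, at most one denominator vanishes for each $i$. ∎

## 4. Proof of Theorem 1

Changing the signs of the quadratic form and of all $m_e^2$ interchanges $Z_+$ and $Z_-$. So we may assume $r=r_-$.

### Concavity

Write $q_e^2=|q_e^+|^2-|q_e^-|^2$. Split the loop momenta into their positive components $k^+$ and their negative components, now denoted $k\in\mathbb R^{r\ell}$. Define
$$\psi(t,k)=\min_{k^+}\sum_et_e\big(|q_e^+(k^+)|^2-|q_e^-(k)|^2+m_e^2\big).$$
This is a minimum of linear functions of $t$. Hence **$\psi$ is concave in $t$** on the convex set where $L(t)$ is positive definite. By Cramer's rule, $U\psi$ is a polynomial. Completing the square gives
$$\psi(t,k)=\phi(t)-\sum_{\mu=1}^r\big(k^\mu-\bar k^\mu(t)\big)^{\mathsf T}L(t)\big(k^\mu-\bar k^\mu(t)\big)\tag{5}$$
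for suitable $\bar k^\mu(t)\in\mathbb R^\ell$.

The minima of $\sum t_e|q_e^\pm|^2$ lie between $0$ and $\sum t_e|q_e^\pm(0)|^2$, so $\phi=O(|t|)$. Rescaling the kinematics multiplies $Z_\pm$ by an entire function without zeros. We may therefore assume $|\phi|\le|t|$.

### Absorbing the Gamma factor

Fix $s_0=(d_0,\omega_0)$. Choose an even integer $p>0$ with $2p\ge r\ell$ and $p+1+\operatorname{Re}\omega_0>0$. On $\{t>0,\ |t|\ge1\}$ put
$$d\mu_s=N\,U^{-d}\,|t|^{\omega+\ell d-\nu}\,dt,$$
and define
$$W_c=\int(\phi-c)_+^p\,d\mu_s\quad(c=\pm1),\qquad W_*=\int(\phi+1)^p\,d\mu_s .$$
In polar coordinates, $d\mu_s=(NU^{-d}\Omega)\,\rho^{\omega-1}d\rho$. So these integrals converge absolutely on
$$V=\{\operatorname{Re}d<0,\ \operatorname{Re}\omega<-p\}.$$

For $|z|\le1$ the beta integral gives
$$\int_1^\infty\rho^{\omega-1}(\rho z-1)_+^p\,d\rho=-\frac{p!}{\omega(\omega+1)\cdots(\omega+p)}\,z_+^{-\omega}.$$
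Since $p$ is even, $(-\phi-1)_+^p=(\phi+1)^p-(\phi+1)_+^p$. Consequently
$$Z_+=-\frac{\Gamma(\omega+p+1)}{p!}\,W_1,\qquad Z_-=-\frac{\Gamma(\omega+p+1)}{p!}\,(W_*-W_{-1}).\tag{6}$$
The Gamma factor is holomorphic at $s_0$. It remains to bound the orders of $W_{\pm1}$ and $W_*$.

By (5) and the formula for the volume of an ellipsoid in $\mathbb R^{2p}$,
$$(\phi-c)_+^p=\frac{p!}{\pi^p}\,U^{r/2}\operatorname{vol}\big\{(k,z)\in\mathbb R^{r\ell}\times\mathbb R^{2p-r\ell}:\ \psi(t,k)-|z|^2>c\big\}.\tag{7}$$

### Spanning-tree sectors

Up to a null set, partition $\mathbb R^n_{>0}$ according to the minimal spanning tree $T$ for the weights $t_e$. These sectors are unions of the classical Hepp sectors.

Fix $T$. Put $\tau=(t_f)_{f\notin T}\in\mathbb R^\ell_{>0}$ and $\tau^{\mathbf 1}=\prod_f\tau_f$. For $e\in T$, let $\rho_e(\tau)$ be the least $\tau_f$ such that $e$ lies on the fundamental cycle of $f$. Such an $f$ exists because $e$ is not a bridge. By the exchange criterion for minimal spanning trees, the sector is
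$$t_e=\rho_e(\tau)\,x_e,\qquad x\in[0,1]^{T}.$$
On it $\tau^{\mathbf 1}$ is the largest monomial of $U$. Thus
$$U=\tau^{\mathbf 1}u_\tau(x),\qquad |t|=|\tau|\,v_\tau(x),\qquad 1\le u_\tau\le2^n,\qquad 1\le v_\tau\le n.$$
The polynomials $u_\tau,v_\tau$ have nonnegative coefficients. These coefficients are therefore bounded semialgebraic functions of $\tau$.

In (7) we have $|z|^2\le|t|+1\le R^2$, where $R=\sqrt{n|\tau|+1}$. Substitute $z=R\zeta$. For $y=(\tau,k)$ put
$$P_y=\{(x,\zeta)\in[0,1]^T\times[-1,1]^{2p-r\ell}:\ |\tau|\,v_\tau(x)\ge1\},$$
$$f_y(x,\zeta)=u_\tau(x)\,\big(\psi(t,k)-R^2|\zeta|^2-c\big).$$
Since $v_\tau$ is affine, $P_y$ is a polytope. Since $U\psi$ is a polynomial, $f_y$ is a polynomial of bounded degree. Since $x\mapsto t$ is affine, $f_y/u_\tau$ is concave on $P_y$.

By (7) and Fubini's theorem, this sector contributes to $W_c$ the integral
$$\int_{\mathbb R_{>0}^\ell\times\mathbb R^{r\ell}}\Big(\frac{|\tau|^\ell}{\tau^{\mathbf 1}}\Big)^{d}|\tau|^{\omega}\,H(y,s)\,dy,\tag{8}$$
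which converges absolutely on $V$. After expanding $N$, the function $H$ is a finite sum of semialgebraic functions of $\tau$ times integrals
$$\int_{P_y\cap\{f_y>0\}}x^{a}\,u_\tau^{\,r/2-d}\,v_\tau^{\,\omega+\ell d-\nu}\,dx\,d\zeta,\qquad a\in\mathbb Z_{\ge0}^T.$$
Take for $\beta(y)$ the coefficients of $u_\tau$ and $v_\tau$. The integrand is analytic in $(x,\beta,s)$ wherever $u,v>0$, and $u,v\ge1$ on the relevant closure. By Proposition 5, $H$ is log-free. By Lemma 6, the integral (8) has order at most $\ell+r\ell$.

For $W_*$ write $(\phi+1)^p=(U+F)^pU^{-p}$ and use the same sectors, without $k$ and $\zeta$. Proposition 5 with $f_y=u_y=1$, followed by Lemma 6, gives order at most $\ell$.

Now (6) proves the bound for $Z_\pm$ and $Z$. Fact (R) proves it for $I$. ∎

## 5. Proof of Theorem 2

First let $\ell=1$. For $r=0$, a self-loop of mass $1$ gives $I=\Gamma(1-d)$, with a simple pole at $d=2$.

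Let $r\ge1$ and $j=r+1$. Choose $v_1,\dots,v_j\in\mathbb R^{j-1}$ with all squared mutual distances equal to $1/2$. In signature $(j,j-1)$ put
$$x_i=(\tfrac12e_i,\,v_i),\qquad x_{i+j}=(-\tfrac12e_i,\,v_i)\qquad(1\le i\le j).$$
Then $(x_i-x_{i+j})^2=1$, and all other separations are null. The massless $2j$-gon with $q_e=k+x_e$ has
$$U=|t|,\qquad F=\sum_{e<f}(x_e-x_f)^2t_et_f=\sum_{i=1}^jt_it_{i+j}.$$

Put $\omega=2j-d$. Compute $\Gamma(\omega)\int e^{-|t|}F^{-\omega}dt$ once in polar coordinates and once using $\Gamma(\omega)F^{-\omega}=\int_0^\infty z^{\omega-1}e^{-zF}dz$. For $0<\operatorname{Re}\omega<j$ this gives
$$I(d)=\frac1{\Gamma(2j-2\omega)}\int_0^\infty z^{\omega-1}\mathcal E(z)^j\,dz,\qquad \mathcal E(z)=\int_0^\infty\frac{e^{-x}\,dx}{1+zx}.$$
The series for the exponential integral gives $\mathcal E(z)=z^{-1}e^{1/z}\big(\log z+g(1/z)\big)$ with $g$ entire. So the coefficient of $z^{-j-i}\log^jz$ in $\mathcal E^j$ is $j^i/i!\neq0$.

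The Mellin integral therefore has a pole of order exactly $j+1$ at each $\omega=j+i$ with $i\ge0$. The prefactor has a simple zero there. Hence $I$ has a pole of order exactly $j=r+1$ at every integer $d\le j$, including $d=2$. The case $j=3$ is the hexagon.

For general $\ell$, join $\ell$ copies at one vertex. Then $U$ is the product and $\phi$ the sum of those of the copies. So $\int e^{-\phi}U^{-d}dt$ is the $\ell$-th power of the one-loop integral, first where that converges and then by continuation. ∎

## 6. Proof of Theorem 3

Multiplying the momenta by $\lambda^a$ and the squared masses by $\lambda^{2a}$ multiplies $I$ by $\lambda^{-2a\omega}$. This does not affect the assertion. Semialgebraic functions are continuous and polynomially bounded for small $\lambda>0$. So we may assume that the data are continuous and that $|\phi|\le|t|$ for small $\lambda$.

Put $M=(r+1)\ell$ and $s_0=(d_0,\nu-\ell d_0)$. Choose $p$ and $V$ as in §4. It suffices to treat $W(\lambda,s)=Z/\Gamma(\omega+p+1)$. For $s\in V$ this is bounded and continuous in $\lambda$.

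Let $\xi$ be a smooth cutoff with small support, equal to $1$ near $0$, and put
$$\widehat W(s,\sigma)=\int_0^\infty\xi(\lambda)\,\lambda^{\sigma-1}\,W(\lambda,s)\,d\lambda .$$
Apply §4 and the proof of Lemma 6 with $\lambda$ as one more coordinate of $y$. By compactness, if the support of $\xi$ is small enough, we need only charts centred at points where $\lambda=0$. In such a chart, absorb a unit into one coordinate so that $\lambda$ is a constant times $w^\kappa$, with $\kappa_i\ge0$ and $\kappa\ne0$.

Formula (4), with exponents $\alpha_i(s)+\kappa_i(\sigma-1)$, now gives two facts.

1. $\widehat W$ is meromorphic on $\mathbb C^3$, with polar hyperplanes and with order at most $M+1$ everywhere.
2. For any ball $\mathcal B\subset\mathbb C^2$ there is a product $Q(s)$ of affine forms such that $Q\widehat W$ is holomorphic for $s\in\mathcal B$ and large $\operatorname{Re}\sigma$. Moreover $Q\widehat W$ decreases rapidly as $|\operatorname{Im}\sigma|\to\infty$ in any vertical strip, uniformly in $s$.

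The decay holds because some $\kappa_i>0$, so that (4) contains a factor $O(|\sigma|^{-J})$ for every $J$.

Choose $\mathcal B$ to contain $s_0$ and to meet $V$. For large $\sigma_0$, Mellin inversion gives
$$Q(s)\,\xi(\lambda)\,W(\lambda,s)=\frac1{2\pi i}\int_{\operatorname{Re}\sigma=\sigma_0}\lambda^{-\sigma}\,Q(s)\,\widehat W(s,\sigma)\,d\sigma .\tag{9}$$
This holds first on $\mathcal B\cap V$, and then on $\mathcal B$ by continuation.

Suppose the equation of $\mathcal L$ divides $Q$. By regularizability, the left side of (9) vanishes on $\mathcal L$ for every $\lambda$. By injectivity of the inverse Mellin transform, so does $Q\widehat W$. We can then cancel this factor from $Q$; Cauchy's estimates preserve the decay on a slightly smaller ball. So we may assume that $Q$ does not vanish identically on $\mathcal L$.

Restrict to $\mathcal L$, with $d=d_0-\epsilon$. By (R), $\widehat W(\epsilon,\sigma)$ has order at most $M+1$ at each point $(0,\sigma_1)$. Its local denominator is a product of linear forms in $\epsilon$ and $\sigma-\sigma_1$. Expanding first in $\epsilon$ therefore produces only terms $\epsilon^j(\sigma-\sigma_1)^i$ with $i+j\ge-M-1$.

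So the coefficient of $\epsilon^j$ has poles in $\sigma$ of order at most $M+1+j$. They lie in finitely many decreasing real arithmetic progressions. Divide (9) by $Q$, take the coefficient of $\epsilon^j$, and move the contour to the left. Each residue is $\lambda^{-\sigma_1}$ times a polynomial in $\log\lambda$ of degree at most $M+j$. The remaining integral over $\operatorname{Re}\sigma=-a$ is $O(\lambda^a)$. ∎

## 7. Proof of Theorem 4

Write $x(\gamma)=\sum_{e\in\gamma}x_e$, and let $1_\gamma$ be the indicator vector of $\gamma$. We use the following polyhedral result from [N, §6], which does not depend on criterion (1).

> The Newton polytope of $U+F$ is $\Pi=\operatorname{Newt}(U)+\operatorname{conv}(0,e_1,\dots,e_n)$. On $\Pi$ one has $x(\gamma)\ge\ell_\gamma$ for all $\gamma$. The facets of $\Pi$ are $x(E)=\ell+1$ and $x(\gamma)=\ell_\gamma$, one for each 2-connected $\gamma$.

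### (a) The upper bound

The integral $\int e^{-\phi}U^{-d}dt$ converges for $\operatorname{Re}d\le0$, so there are no poles there. For small $|d|$, radial integration gives
$$I(d)=\frac{n!}{\Gamma(1+\ell d)}\int_{\mathbb R^n_{>0}}U^{\,n+1-d}\,(U+F)^{-n-1}\,dt .$$

As in [KU], triangulate the normal fan of $\Pi$ without adding rays. On a cone with integral generators $v_i$, substitute $t_e=\prod_iw_i^{(v_i)_e}$. The integrand becomes $\prod w_i^{\alpha_i-1}$ times a function analytic on $[0,1]^n$, in $d$, and in the positive squared masses. Here $\alpha_i=|\gamma|-d\ell_\gamma$ for the ray $1_\gamma$, and $\alpha_i=1+\ell d$ for the ray $-1_E$.

So the poles are positive rationals, and the Laurent coefficients are real analytic in the squared masses. Call a ray $1_\gamma$ *resonant* if $\ell_\gamma$ is a positive multiple of $q$. Only resonant rays can contribute to a pole at $d_0$, and each contributes at most one order.

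Order the rays with the nonresonant ones first, and use the pulling triangulation. That is, triangulate each cone recursively by joining its first ray to its facets not containing that ray. A maximal simplicial cone then has rays $v_n,\dots,v_1$, where $v_i$ is the first ray of an $i$-dimensional cone $C_i$ of the fan and $C_n\supset\dots\supset C_1$. Let $k$ be the largest index for which $v_k$ is resonant. All rays of $C_k$ are then resonant. It suffices to show $k\le\mu_q$.

Take $x$ in the relative interior of the face dual to $C_k$. Call $\gamma$ *tight* if its slack $x(\gamma)-\ell_\gamma$ is zero. The slack is nonnegative and submodular, so tight sets are closed under union and intersection.

The slack is also additive over blocks, meaning maximal 2-connected subsets. So each block of a tight set is tight and gives a ray of $C_k$, which is resonant. Hence a tight set has no bridges, and its loop number is divisible by $q$.

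Take a maximal chain $\emptyset=\gamma_0\subset\dots\subset\gamma_{k'}$ of tight sets. Every tight $\gamma$ is a union of differences $\gamma_i\setminus\gamma_{i-1}$, since otherwise some $(\gamma\cap\gamma_i)\cup\gamma_{i-1}$ would refine the chain. So the $1_{\gamma_i}$ span a space containing $C_k$, and $k'\ge k$.

As $B$ runs over the blocks of $\gamma_i/\gamma_{i-1}$, the slacks of $\gamma_{i-1}\cup B$ add up to zero. Each of these sets is therefore tight, and by maximality there is only one block. Its loop number is divisible by $q$, and is positive because $\gamma_i$ has no bridges. Thus $k\le k'\le\mu_q$.

### (b) Equality

Let $d_0\ge n$, and take a chain (2) with $k=\mu_q\ge1$. We construct a vector $a\in\mathbb Z_{\ge1}^E$ with
$$a(\gamma)\ge d_0\ell_\gamma\ \text{ for all }\gamma,\qquad a(\gamma_i)=d_0\ell_{\gamma_i}\ \text{ for all }i.\tag{10}$$

Consider one quotient $\gamma_i/\gamma_{i-1}$, with $n'$ edges and $\ell_i$ loops. Let $v$ be the indicator vector of a cotree, that is, of the complement of a spanning tree. Join each cotree edge to the tree edges on its fundamental cycle. The resulting bipartite graph is connected because the quotient is 2-connected. A spanning tree of it gives $n'-1$ exchanges, and so cotree vectors $v+u_j$. The $u_j$ form a basis of the hyperplane $\sum x_e=0$. Every edge lies in one of the cotrees $v$, $v+u_j$.

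Since $d_0\ell_i\in\mathbb Z$, the hyperplane $\sum x_e=d_0\ell_i$ contains an integer point. Translating by integer multiples of the $u_j$, we obtain an integer point
$$d_0v+\sum_j\theta_ju_j=\Big(d_0-\sum_j\theta_j\Big)v+\sum_j\theta_j(v+u_j),\qquad0<\theta_j\le1 .$$
As $d_0>n'-1$, all coefficients on the right are positive. So all coordinates are at least $1$. Use this point as $a$ on $\gamma_i\setminus\gamma_{i-1}$, and put $a_e=\lceil d_0\rceil$ outside $\gamma_k$.

The equalities in (10) hold by construction. A union of spanning trees of the quotients is a forest in $G$. So $a/d_0$ dominates a convex combination of indicator vectors of complements of forests. Each such complement contains at least $\ell_\gamma$ edges of $\gamma$. This proves (10).

Now consider
$$I_a(d)=\prod_e\Big(-\frac{\partial}{\partial m_e^2}\Big)^{a_e-1}I(d)=\int e^{-\phi}\,U^{-d}\prod_et_e^{a_e}\frac{dt_e}{t_e}.$$
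For $0<d<d_0$ we have $a(\gamma)>d\ell_\gamma$ for all nonempty $\gamma$. So this integral converges, by the usual power counting in Hepp sectors. Its integrand is positive.

Choose one variable $z_i$ in each $\gamma_i\setminus\gamma_{i-1}$. Restrict to the region where $z_1\le\dots\le z_k\le1$, the other variables of $\gamma_i\setminus\gamma_{i-1}$ lie in $[z_i,2z_i]$, and all remaining variables lie in $[1,2]$. There $\phi$ is bounded. Also $U\le C\prod z_i^{\ell_i}$, since every cotree has at least $\ell_{\gamma_i}$ edges in $\gamma_i$. Hence
$$I_a(d)\ge c\int_{0<z_1\le\dots\le z_k\le1}\prod_iz_i^{(d_0-d)\ell_i}\frac{dz_i}{z_i}=\frac{c'}{(d_0-d)^k},\qquad c'>0 .$$
By (a), $I_a$ has order at most $k$, so it has order exactly $k$. Thus the coefficient of $(d-d_0)^{-k}$ in $I$ is an analytic function of the squared masses that is not identically zero.

### (c) The counterexample

Join two vertices by three strands. Two strands are paths of three edges. The third consists of two double edges in series. This graph is 2-connected, with $n=10$ and $\ell=4$. So $\gamma=E$ satisfies (1) at $d_0=5/2$.

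For complex indices $a$, put
$$J(a,d)=\int_\Delta\prod_et_e^{a_e-1}\;U^{-d}\,\phi^{\,4d-a(E)}\,\Omega,\qquad\text{so that}\qquad I(d)=\Gamma(10-4d)\,J(\mathbf 1,d).$$
Decompose this projective integral as in (a), using the normal fan of $\operatorname{Newt}(F)$. This polytope is the facet $x(E)=\ell+1$ of $\Pi$, and it has $\operatorname{Newt}(U)$ as a Minkowski summand. It follows that $J$ is meromorphic, with poles only where $a(\gamma)-d\ell_\gamma\in\mathbb Z_{\le0}$ for a *proper* 2-connected $\gamma$.

At $(\mathbf 1,5/2)$ this would require $\ell_\gamma=2$ and $|\gamma|\le5$. But the 2-connected subgraphs with two loops have six or eight edges. So $J$ is holomorphic at this point.

On the hyperplane $a(E)=4d$ the factor $\phi$ disappears. The integral converges there when $d>0$ and $a/d$ lies in the relative interior of $\operatorname{Newt}(U)$. We evaluate it by the standard series and parallel rules for two edges with indices $a',a''$:

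* In series, the substitution $t=t'+t''$ gives the factor $B(a',a'')$ and the new index $a'+a''$.
* In parallel, the substitution $t'=t/x$, $t''=t/(1-x)$ gives the factor $B(d-a',d-a'')$ and the new index $a'+a''-d$.

Applying the second rule twice, three parallel edges with indices $A_1+A_2+A_3=2d$ give $\prod_i\Gamma(d-A_i)/\Gamma(d)$.

Continue the resulting product to $(\mathbf 1,5/2)$. Each double edge gets index $-1/2$, and the three strands get indices $3,3,-1$. All factors are regular, and
$$J(\mathbf 1,\tfrac52)=\frac14\,B(\tfrac32,\tfrac32)^2\cdot\frac{\Gamma(-\frac12)^2}{\Gamma(-1)}\cdot\frac{\Gamma(-\frac12)^2\,\Gamma(\frac72)}{\Gamma(\frac52)}=0 .$$
This zero cancels the simple pole of $\Gamma(10-4d)$. ∎
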